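\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Projective connections on projective threefolds]{Holomorphic projective
connections on projective threefolds: a short proof of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Biswas and Dumitrescu: a holomorphic projective
connection on a complex projective threefold is flat unless it lifts to a translation
invariant one on an abelian threefold, and the generic connection of the latter kind is
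not flat. The main point is that a holomorphic projective connection on a family of complex
tori is preserved by the translations along the real span of the periods. The proof does
not need the classification of the threefolds that carry such connections.
\end{abstract}

\maketitle

\section{Introduction}

By uniformization, every Riemann surface has an atlas whose transition maps are M\"obius
transformations. In higher dimension, projective atlases on compact complex manifolds are
rare. So are their infinitesimal counterparts, the holomorphic projective connections.
One may therefore ask whether such a connection must be flat, that is, come from an atlas.

Kobayashi and Ochiai \cite{KO} determined the compact K\"ahler--Einstein manifolds with a
holomorphic projective connection. Jahnke and Radloff \cite{JR1} proved that the only other
projective threefolds with one are the \'etale quotients of Kuga--Shimura threefolds
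(see Section \ref{ss:KS}). Building on these classifications, Biswas and Dumitrescu \cite{BD}
proved the three theorems below, of which we give simpler proofs.

The first is proved in Section \ref{s:KE}.

\begin{theorem}\label{t:KE}
Let $\phi$ be a holomorphic projective connection on a compact K\"ahler--Einstein manifold $M$
of dimension $n>1$. Then one of the following holds:
\begin{enumerate}
\item $M=\CP^n$, and $\phi$ is the standard flat projective connection;
\item $M$ is a quotient of the unit ball in $\C^n$, and $\phi$ is induced by the standard flat
projective connection of the ball;
\item $M$ has a finite \'etale cover by a complex torus, on which $\phi$ is represented by a
translation invariant torsionfree affine connection.
\end{enumerate}
For $n\geq 3$, the translation invariant torsionfree affine connections on $\C^n$ that are
projectively flat lie in a proper algebraic subset.
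\end{theorem}

The second is proved in Section \ref{s:tori}.

\begin{theorem}\label{t:KS}
Let $M\to\Sigma$ be a Kuga--Shimura threefold.
\begin{enumerate}
\item[(i)] The holomorphic projective connections on $M$ form an affine space over
${\rm H}^0(\Sigma,K_\Sigma^{3/2})^{\oplus 2}$.
\item[(ii)] Each of them is flat, and has the fibers of $M\to\Sigma$ as totally geodesic submanifolds.
\end{enumerate}
\end{theorem}

The third is the main result of \cite{BD}; it is proved in Section \ref{s:three}.

\begin{theorem}\label{t:main}
Let $\phi$ be a holomorphic projective connection on a complex projective threefold $M$. Either
$\phi$ is flat, or $(M,\phi)$ is an \'etale quotient of an abelian threefold with a translation
invariant projective connection. On an abelian threefold, the generic translation invariant
projective connection is not flat.
\end{theorem}

The proof in \cite{BD} quotes the two classifications and a vanishing theorem for ball
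quotients \cite{MY,Kl}. It then solves the invariance equations for eighteen Christoffel symbols on a
Kuga--Shimura threefold, and computes the Weyl tensor of a five-parameter family of connections.

Here Theorem \ref{t:KE}, including the result of Kobayashi and Ochiai, comes from two integrations
by parts. The computations with Christoffel symbols are replaced by one observation
(Lemma \ref{l:transl}). The real span of the periods of a family of tori gives an action of a
compact real torus on the total space. Its action on holomorphic tensors is unipotent, and
therefore trivial. On a Kuga--Shimura threefold this forces the geodesic equation to be
$z''=Q(\tau)$, and Theorem \ref{t:KS} can be read off. A reader who accepts the classification
of \cite{JR1} has a complete proof of Theorem \ref{t:main} at the end of Section \ref{s:tori}.

The same observation makes that classification unnecessary. It produces Killing fields along the
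smooth fibers of the pluricanonical map, and these continue analytically to the whole universal
cover, so the singular fibers never have to be described. Besides classical
facts and this continuation theorem, we use the cone theorem, abundance for threefolds and the
theorems of Aubin and Yau. These three are also ingredients of \cite{JR1}. No result of \cite{BD}
or \cite{JR1} is assumed. The separate theorem of \cite{BD} on simply connected threefolds with
trivial canonical bundle is not treated here.

Several steps have precedents. Translation invariance of holomorphic connections on a single torus goes back to
\cite{IKO}. Lemma \ref{l:degree} and its application to rational curves are the Atiyah class
method of \cite{JR1}, written with cocycles; see also \cite{Ye,BM}. The last step of
Section \ref{s:three} is an argument of Ahlfors--Schwarz type. It proves directly
the case we need of the Viehweg--Zuo description of families with maximal Higgs field
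\cite{VZ}, which Jahnke and Radloff use in classifying projective manifolds with a
flat projective connection \cite{JR2}. In any dimension, and assuming abundance, McKay
\cite{Mc} shows that the non-standard examples are abelian group schemes up to a finite cover.
That statement does not decide flatness, and we do not use it.

\section{Holomorphic projective connections}\label{s:prelim}

\subsection{Local representatives}\label{ss:rep}

Let $M$ be a connected complex manifold of dimension $n>1$. A \emph{holomorphic projective
connection} $\phi$ is given by torsionfree holomorphic affine connections $\nabla^\alpha$ on the
members of an open cover, such that on the overlaps
\begin{equation}\label{e:proj}
\nabla^\alpha_\xi\eta-\nabla^\beta_\xi\eta=\theta_{\alpha\beta}(\xi)\eta+\theta_{\alpha\beta}(\eta)\xi
\end{equation}
for holomorphic one-forms $\theta_{\alpha\beta}$. We identify two such systems if their union is
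again one. The connection $\phi$ is \emph{flat} if it is locally represented by the standard
connection $\nabla^0$ of $\C^n$ in suitable coordinates.

The tensor on the right of \eqref{e:proj} has trace $(n+1)\theta_{\alpha\beta}$. This has two
consequences. First, every element of $S^2T^*M\otimes TM$ is uniquely the sum of a tensor of that
form and a trace-free one. So two projective connections have a well-defined difference, namely the
trace-free part of the difference of local representatives. It is a holomorphic tensor, and
it vanishes exactly when they are equal.

Second, the connections induced by $\nabla^\alpha$ and $\nabla^\beta$ on $\det TM$ differ by
$(n+1)\theta_{\alpha\beta}$. So if $\Omega$ is a nowhere vanishing holomorphic section of $K_M^m$,
$m\geq1$, on an open set, then $\phi$ has a unique representative on that set for which $\Omega$
is parallel.

\subsection{The Weyl tensor and Killing fields}\label{ss:Weyl}

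The Weyl tensor $W$ of $\phi$ is a holomorphic section of $(T^*M)^{\otimes3}\otimes TM$. If $R$ is
the curvature of a local representative, then $W(\xi,\eta)\zeta-R(\xi,\eta)\zeta$ is a linear
combination of $\xi,\eta,\zeta$. For $n\geq3$, the connection $\phi$ is flat if and only if $W=0$
\cite{Gu}. In that case flatness on a nonempty open set implies flatness everywhere.

A \emph{Killing field} of $\phi$ is a holomorphic vector field whose local flow preserves $\phi$.
These form a complex vector space. We use two standard facts.
\begin{enumerate}
\item[(K1)] On a simply connected manifold, every germ of a Killing field of a holomorphic projective
connection extends to a global Killing field. This is Nomizu's extension theorem, in its
general form for analytic rigid structures \cite{Am,Gr,Me}.
\item[(K2)] A vector field that preserves an affine connection and has zero $1$-jet at a point
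vanishes near that point, because its flow commutes with the exponential map.
\end{enumerate}

\subsection{Kuga--Shimura threefolds}\label{ss:KS}

Let $\mathcal H$ be the upper half-plane. A Kuga--Shimura threefold is a quotient
$M=(\mathcal H\times\C^2)/(\Gamma\ltimes\Lambda)$ of the following kind. The group $\Lambda$ is a
lattice in the real vector space of maps $\lambda(\tau)=\mu\tau+\nu$ with $\mu,\nu\in\R^2$, and
$\Gamma\subset{\rm SL}(2,\R)$ is a torsionfree cocompact lattice. They act by
\begin{equation}\label{e:action}
(\tau,z)\longmapsto(\tau,\,z+\lambda(\tau)),\qquad
(\tau,z)\longmapsto\Big(\frac{a\tau+b}{c\tau+d},\,\frac{z}{c\tau+d}\Big),
\end{equation}
and $\Gamma$ normalizes $\Lambda$. Such groups come from indefinite quaternion division algebras
over $\mathbb Q$ \cite{JR1}, but their origin plays no role below. The threefold $M$ fibers over
$\Sigma=\mathcal H/\Gamma$, and the automorphy factor $c\tau+d$ defines the square root
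$K_\Sigma^{1/2}$.

\section{Projective connections on K\"ahler--Einstein manifolds}\label{s:KE}

Let $(M,g)$ be a compact K\"ahler--Einstein manifold of dimension $n>1$ with a holomorphic
projective connection $\phi$. Let $D$ be the Levi-Civita connection on $TM$. The trace-free part of
$D-\nabla^\alpha$ does not depend on $\alpha$, so it is a global smooth section $\Theta$ of
$S^2T^*M\otimes TM$.

Write $\Gamma^k_{ij}$ for the Christoffel symbols of $D$. Then
$R^k_{ij\bar l}=\partial_{\bar l}\Gamma^k_{ij}$ is its curvature tensor, up to sign.
The Einstein condition reads
\[
R^m_{mj\bar l}=\partial_j\partial_{\bar l}\log\det g=(n+1)\,c\,g_{j\bar l}
\]
for a real constant $c$, which is positive when $K_M$ is ample.

\begin{proposition}\label{p:Bochner}
The metric $g$ has constant holomorphic sectional curvature, and $\Theta$ is holomorphic.
If $c>0$, then $\Theta=0$.
\end{proposition}

\begin{proof}
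The Christoffel symbols of $\nabla^\alpha$ are holomorphic, so
\begin{equation}\label{e:dbar}
D_{\bar l}\Theta^k_{ij}=R^k_{ij\bar l}-c\,(\delta^k_i g_{j\bar l}+\delta^k_j g_{i\bar l}).
\end{equation}
By the second Bianchi identity and the Einstein condition,
\[
g^{m\bar l}D_mD_{\bar l}\Theta^k_{ij}=g^{m\bar l}D_mR^k_{ij\bar l}
=D_i\big(g^{m\bar l}R^k_{mj\bar l}\big)=0 .
\]
Pairing with $\Theta$ and integrating by parts gives $\bar\partial\Theta=0$. Thus the right side of
\eqref{e:dbar} vanishes, which says that the holomorphic sectional curvature is constant.

Now consider the divergence
\[
\Psi_{ij}=D_k\Theta^k_{ij}=\partial_k\Theta^k_{ij}+\Gamma^k_{km}\Theta^m_{ij}
-\Gamma^m_{ki}\Theta^k_{mj}-\Gamma^m_{kj}\Theta^k_{im}.
\]
Since $\Theta$ is holomorphic and trace-free, and
$\partial_{\bar l}\Gamma^k_{ij}=c\,(\delta^k_i g_{j\bar l}+\delta^k_j g_{i\bar l})$, we get
\[
D_{\bar l}\Psi_{ij}=\big((n+1)-1-1\big)\,c\,g_{m\bar l}\,\Theta^m_{ij}.
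\]
A second integration by parts gives $\int_M|\Psi|^2=-(n-1)\,c\int_M|\Theta|^2$. For $c>0$ this
forces $\Theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:KE}}

By Proposition \ref{p:Bochner}, the universal cover of $M$ is $\CP^n$, the ball or $\C^n$, with
a multiple of its standard metric, according as $c<0$, $c>0$ or $c=0$ \cite[Chapter IX, \S7]{KN}.
In the usual affine coordinates, the Christoffel symbols of these metrics have zero trace-free part.
Hence $\Theta$ is the difference between the standard flat projective connection and $\phi$.

If $c>0$, then $\Theta=0$, and we are in case (2).

If $c<0$, then $M=\CP^n$, since every automorphism of $\CP^n$ has a fixed point. Along a line
$\ell$, the tensor $\Theta$ maps $S^2T\ell=\cO(4)$ to
$TM|_\ell=\cO(2)\oplus\cO(1)^{\oplus(n-1)}$, and every such map is zero. All vectors are tangent to
lines, so $\Theta=0$, and we are in case (1).

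If $c=0$, then $M$ is finitely covered by a complex torus, by Bieberbach's theorem. There the
holomorphic tensor $\Theta$ is constant, and $\nabla^0-\Theta$ represents $\phi$. This is case (3).

Finally, let $n\geq3$ and consider a torsionfree affine connection on $\C^n$ with constant symbols
$\Gamma^k_{ij}$. Since $dz_3$ vanishes on $\partial_1$ and $\partial_2$,
\[
dz_3\big(W(\partial_2,\partial_1)\partial_1\big)=dz_3\big(R(\partial_2,\partial_1)\partial_1\big)
=\sum_m\big(\Gamma^3_{2m}\Gamma^m_{11}-\Gamma^3_{1m}\Gamma^m_{21}\big).
\]
This polynomial depends only on the projective class and vanishes on the projectively flat
connections. It equals $1$ when $\Gamma^2_{11}=\Gamma^3_{22}=1$ and all other symbols are zero. \qed

\section{Projective connections on families of tori}\label{s:tori}

Let $U\subset\C^r$ be a domain. Let $\Lambda\simeq\mathbb Z^{2s}$ be a group of holomorphic maps
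$U\to\C^s$ whose values at each $t\in U$ form a lattice. The translations
\[
T_\lambda(t,z)=(t,\,z+\lambda(t)),\qquad\lambda\in\Lambda,
\]
define a family of complex tori $\mathcal X=(U\times\C^s)/\Lambda$ over $U$. We identify $\lambda$
with the vector field $\sum_k\lambda_k(t)\,\partial/\partial z_k$ on $\mathcal X$.

\begin{lemma}\label{l:transl}
Every holomorphic tensor field and every holomorphic projective connection on $\mathcal X$ is
invariant under $T_\lambda$, for all $\lambda$ in the complex span of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda_\R$ be the real span of $\Lambda$. The compact torus $G=\Lambda_\R/\Lambda$ acts on
$\mathcal X$ by biholomorphisms. The vertical subbundle of $T\mathcal X$ and its quotient have the
$G$-invariant holomorphic frames $\partial/\partial z_k$ and $\partial/\partial t_i$. So every
tensor bundle $E$ has a finite $G$-invariant filtration whose quotients have $G$-invariant holomorphic frames.
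A holomorphic section of such a quotient is $G$-invariant, because its coefficients are constant on
the compact fibers. Therefore $(\gamma^*-1)^l=0$ on ${\rm H}^0(\mathcal X,E)$ for all $\gamma\in G$,
where $l$ is the length of the filtration.

Let $\gamma\in G$ have finite order $m$. A unipotent operator of finite order is the identity, so
$\gamma$ fixes every holomorphic tensor. If $\phi$ is a holomorphic projective connection, then
$\gamma$ fixes in particular the tensor $\gamma^*\phi-\phi$. Hence
$m(\gamma^*\phi-\phi)=(\gamma^m)^*\phi-\phi=0$.

Elements of finite order are dense in $G$, so the lemma holds for $\lambda\in\Lambda_\R$. Invariance under
$T_\lambda$ is a holomorphic condition on $\lambda$, so it extends to the complex span.
\end{proof}

\begin{lemma}\label{l:ode}
Let $U\subset\C$ be a simply connected domain. The holomorphic projective connections on $U\times\C^s$ that
are invariant under all the maps
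\[
(t,z)\longmapsto(t,\,z+\mu t+\nu),\qquad\mu,\nu\in\C^s,
\]
are exactly those represented by
\[
\nabla^Q=\nabla^0-\sum_kQ_k(t)\,dt\otimes dt\otimes\frac{\partial}{\partial z_k},
\]
with $Q:U\to\C^s$ holomorphic. The map $Q$ is unique. These connections are flat, and the fibers
$\{t\}\times\C^s$ are totally geodesic.
\end{lemma}

\begin{proof}
For any projective connection, the geodesics transverse to the fibers are the graphs of the
solutions of a holomorphic equation $z''=\Phi(t,z,z')$. This equation determines the connection.
Indeed, if a symmetric tensor $\Theta$ satisfies $\Theta(\xi,\xi)\wedge\xi=0$ for an open set of
vectors $\xi$, then it does so for all $\xi$, and it has the form \eqref{e:proj}.

Invariance means that
$\Phi(t,\,z+\mu t+\nu,\,z'+\mu)=\Phi(t,z,z')$ for all $\mu,\nu$. This says that $\Phi$ is a function
$Q(t)$ of $t$ alone, and $z''=Q(t)$ is the equation of $\nabla^Q$. If $q''=Q$, then
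$\nabla^Q$ is the standard connection in the coordinates $(t,\,z-q(t))$. This gives the last
assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t:KS}}

We must find the projective connections on $\mathcal H\times\C^2$ that are invariant under
\eqref{e:action}. The complex span of $\Lambda$ consists of all the maps $\mu\tau+\nu$ with
$\mu,\nu\in\C^2$. By Lemmas \ref{l:transl} and \ref{l:ode}, the $\Lambda$-invariant ones are exactly those represented by the
$\nabla^Q$. This proves (ii).

For $\tilde\tau=(a\tau+b)/(c\tau+d)$ and $\tilde z=z/(c\tau+d)$, we have
\[
\frac{d\tilde z}{d\tilde\tau}=(c\tau+d)z'-cz,\qquad
\frac{d^2\tilde z}{d\tilde\tau^2}=(c\tau+d)^3z''.
\]
So the equation $z''=Q(\tau)$ is $\Gamma$-invariant if and only if
$Q(\tilde\tau)=(c\tau+d)^3Q(\tau)$ for every element of $\Gamma$. This says that both components of
$Q$ are holomorphic sections of $K_\Sigma^{3/2}$, and proves (i). \qed

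\begin{remark}
With the classification of \cite{JR1}, Theorem \ref{t:main} follows at once from Theorems
\ref{t:KE} and \ref{t:KS}. The next section proves it without that classification.
\end{remark}

\section{Projective connections on projective threefolds}\label{s:three}

Throughout this section, $\phi$ is a holomorphic projective connection on a projective threefold $M$.

\subsection{Rational curves}

\begin{lemma}\label{l:degree}
Let $h:C\to M$ be a holomorphic map from a compact Riemann surface. Let $p$ be a holomorphic
projection of $h^*TM$ onto a subbundle $L$ of rank $k$. Suppose that $\phi$ has representatives
for which $\theta_{\alpha\beta}(p(\dot h))=0$, where $\dot h$ is the derivative of $h$ in a local
coordinate. Then $4\deg L=k\deg h^*TM$.
\end{lemma}

\begin{proof}
The local connections $p\circ h^*\nabla^\alpha$ on $L$ differ by the endomorphisms
$\eta\mapsto\theta_{\alpha\beta}(\dot h)\eta+\theta_{\alpha\beta}(\eta)\,p(\dot h)$, which have trace
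$k\,\theta_{\alpha\beta}(\dot h)$. The local connections on $\det h^*TM$ differ by
$4\,\theta_{\alpha\beta}(\dot h)$. Hence the induced connections on
$(\det L)^4\otimes(\det h^*TM)^{-k}$ glue. A line bundle with a holomorphic connection has degree zero.
\end{proof}

\begin{proposition}\label{p:rational}
If $M$ contains a rational curve, then $\phi$ is flat.
\end{proposition}

\begin{proof}
Let $h:\CP^1\to M$ be nonconstant. Write $h^*TM=\bigoplus\cO(a_i)$ and $\sum a_i=4d$. The
differential $\cO(2)\to h^*TM$ is nonzero, so the number $l$ of indices with $a_i\geq2$ is positive.
The differential has no component in a summand with $a_i\leq1$, so Lemma \ref{l:degree} gives
$a_i=d$ for every such summand. The other $l$ summands then have total degree $4d-(3-l)d=(l+1)d$.
Thus $d>0$, and all the $a_i$ are positive.

In particular $K_M$ is not nef. By Mori's theorem \cite[Theorem 1.13]{KM}, we may then choose $h$ with
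$\deg h^*TM\leq4$. This forces $h^*TM=\cO(2)\oplus\cO(1)^{\oplus2}$. As this bundle is globally
generated, the small deformations of $h$ sweep out an open subset of $M$ \cite[II.3]{Ko}. They have
the same degree, and hence the same splitting type. On each of them,
$(T^*M)^{\otimes3}\otimes TM$ is a sum of line bundles of degree at most $-1$. So $W$ vanishes on an
open set.
\end{proof}

\subsection{Kodaira dimensions one and two}

\begin{proposition}\label{p:fibration}
Suppose that $K_M$ is semiample and that the Kodaira dimension $r$ of $M$ is $1$ or $2$. Then $r=1$,
and $\phi$ is flat.
\end{proposition}

\begin{proof}
There is a morphism $f:M\to B$ with connected fibers onto a normal projective variety of dimension
$r$, such that some power $K_M^m$ is the pull-back of an ample line bundle. Put $s=3-r$. Local
trivializations of that line bundle give nowhere vanishing sections $\Omega_\alpha$ of $K_M^m$ on
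open sets $f^{-1}(U_\alpha)$ covering $M$. Let $\nabla^\alpha$ be the representative of $\phi$ for
which $\Omega_\alpha$ is parallel. Then $\theta_{\alpha\beta}$ is a constant multiple of
$d\log(\Omega_\alpha/\Omega_\beta)$, so it vanishes on vectors tangent to the smooth fibers.

Let $B^0$ be a dense Zariski open set of smooth points of $B$ over which $f$ is a submersion.
Put $M^0=f^{-1}(B^0)$, and let $\wM^0$ be its preimage in the universal cover $\wM$ of $M$. It is
the complement of a proper analytic subset, so it is connected and dense.

\medskip
\noindent\emph{Step 1: A lattice of Killing fields.}
A fiber $F$ over $B^0$ has trivial normal bundle, so $K_F$ is torsion. If $s=1$, then $F$ is an
elliptic curve. If $s=2$, then $c_2(F)=c_2(TM|_F)=0$, because $TM|_F$ has a holomorphic connection
\cite{At}; so $F$ is an abelian or bielliptic surface. In all cases $\pi_1(F)$ has a unique maximal
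abelian subgroup of finite index, and the corresponding cover of $F$ is a torus. Over a small ball
$U\subset B^0$, the corresponding cover of $f^{-1}(U)$ is therefore a family
$\mathcal X=(U\times\C^s)/\Lambda$ as in Section \ref{s:tori}.

The elements of $\Lambda$ are exactly the vertical holomorphic vector fields on $\mathcal X$ whose
time-one flow is the identity. This description is intrinsic, so their germs form a local system of
vector fields on $M^0$. A fixed K\"ahler class on $M$ defines an alternating form $\sigma$ on
$\Lambda={\rm H}_1(\mathcal X,\mathbb Z)$, and hence a locally constant form on this local system.

By Lemma \ref{l:transl}, these germs are Killing fields, so by (K1) they extend to $\wM$. Since
$\wM^0$ is connected, we obtain a lattice of global Killing fields on $\wM$, again denoted by $\Lambda$,
whose germs at each point of $\wM^0$ are the ones just described. The group $\pi_1(M)$ preserves
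$\Lambda$ and $\sigma$.

Let $\g$ be the real span of $\Lambda$. For $x\in\wM^0$, evaluation at $x$ is a real isomorphism from
$\g$ to the tangent space of the fiber. It gives $\g$ a complex structure for which $\sigma$ is a
positive $(1,1)$-form, since $\sigma$ is the translation invariant representative of a K\"ahler class
on a torus.

By Lemma \ref{l:transl} and continuity, the fields in $\g$ also preserve the lifts of the $\Omega_\alpha$.
So they preserve the lifts of the affine connections $\nabla^\alpha$, and (K2) applies to
their complex span at \emph{every} point of $\wM$.

\medskip
\noindent\emph{Step 2: We have $\g\cap i\g=0$.}
Suppose that the complex vector space $\g\cap i\g$ is nonzero. It carries the
$\pi_1(M)$-invariant positive Hermitian form $\sigma(v,iv)$; choose an orthonormal basis
$v_1,\dots,v_k$. Since $K_M$ is semiample, Yau's theorem \cite{Ya} gives a K\"ahler metric on $M$ with
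${\rm Ric}\leq0$. The function $\sum|v_j|^2$ descends to $M$, and Bochner's formula reads
\[
\Delta\sum_j|v_j|^2=\sum_j|Dv_j|^2-\sum_j{\rm Ric}(v_j,\bar v_j).
\]
Integrating over $M$ shows that the $v_j$ are parallel. They span a flat parallel subbundle
$L\subset TM$ of rank $k$. Its orthogonal complement is parallel too, so the orthogonal projection
onto $L$ is holomorphic. The $\theta_{\alpha\beta}$ vanish on $L$ over $M^0$, and hence everywhere.
Since $L$ has degree zero on every curve, Lemma \ref{l:degree} shows that $K_M$ does too. This
contradicts $r>0$.

\medskip
\noindent\emph{Step 3: The period map is nowhere degenerate.}
By Step 2, the complexification of $\g$ is a space $H=\g\oplus i\g$ of Killing fields of complex
dimension $2s$. Let $\mathcal D$ be the Siegel domain of complex structures on $\g$ for which $\sigma$
is a positive $(1,1)$-form. We identify each with its $(-i)$-eigenspace in $H$. The period
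map $P:\wM^0\to\mathcal D$ is then
\[
P(x)=\{v\in H\mid v(x)=0\}.
\]
We use the bounded realization of $\mathcal D$ \cite{Si}. Given any point of $\mathcal D$ as center,
there is a basis $e_1,\dots,e_s,e'_1,\dots,e'_s$ of $H$ in which the points of $\mathcal D$ are
the subspaces spanned by the vectors $e'_j-\sum_kZ_{jk}e_k$. Here $Z$ runs over the symmetric
matrices with $I-Z\bar Z>0$, and the center is $Z=0$. Writing $Z(x)$ for the matrix of $P(x)$, we get
the identity of vector fields
\begin{equation}\label{e:period}
e'_j=\sum_kZ_{jk}\,e_k .
\end{equation}

On $\wM^0$ the $e_k$ form a frame of the vertical tangent bundle, so $Z$ is holomorphic. Being
bounded, it extends holomorphically to $\wM$. The extension still takes values in $\mathcal D$, by the
maximum principle applied to $|Zw|^2$ for unit vectors $w$. Thus $P:\wM\to\mathcal D$ is a
$\pi_1(M)$-equivariant holomorphic map, and \eqref{e:period} holds on all of $\wM$.

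Fix any $x\in\wM$ and take $P(x)$ as center. For a nonzero row vector $w\in\C^s$, the nonzero field
$\sum_jw_je'_j=\sum_k(wZ)_ke_k$ vanishes at $x$. By (K2), its derivative at $x$ does not vanish. Therefore
\begin{equation}\label{e:nondeg}
w\cdot dZ_x\neq0\qquad\text{for all }w\neq0 .
\end{equation}

If $s=1$, the $j$-invariant of the elliptic curve $\g/\Lambda$ is a nonconstant holomorphic function on
$\mathcal D$. Its composition with $P$ descends to the compact manifold $M$, so it is constant. Then $P$ is
constant, contrary to \eqref{e:nondeg}. Hence $s=2$ and $r=1$.

\medskip
\noindent\emph{Step 4: The period map is linear.}
On $\wM^0$ the map $P$ is constant along the fibers of $f$, so $dP$ has rank at most one everywhere.
By \eqref{e:nondeg}, the image of $dZ_x$ is a line spanned by an \emph{invertible} symmetric matrix $A$.
Put
\[
N=(I-Z\bar Z)^{-1}A\,(I-\bar ZZ)^{-1}\bar A,\qquad u(x)=\frac{\tr N}{\sqrt{\det N}} .
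\]
Changes of center, and elements of $\pi_1(M)$, act by maps $Z\mapsto(aZ+b)J^{-1}$ with
$J=\bar bZ+\bar a$. These replace $A$ by ${}^tJ^{-1}AJ^{-1}$ and $I-Z\bar Z$ by
${}^tJ^{-1}(I-Z\bar Z)\bar J^{-1}$ \cite{Si}, so they replace $N$ by $\bar JN\bar J^{-1}$. At the
center, $N=A\bar A$ is Hermitian and positive definite. Moreover $u$ does not change when $A$ is rescaled.
So $u$ is a continuous function on $M$. It satisfies $u\geq2$, with equality exactly where $N$ is a
scalar matrix.

Let $x\in\wM$ be a point where $u$ is maximal, and take $P(x)$ as center. Restrict $Z$ to a small
holomorphic disc through $x$ on which $dZ\neq0$. Choose the parameter $t$ so that $t(x)=0$ and
$\det Z'(t)=1$. Let $\rho_1,\rho_2$ be the eigenvalues of $S=Z'(0)\overline{Z'(0)}$, and write
$\|Z'\|^2=\tr(Z'\bar Z')$ for the Euclidean norm. On the disc,
\begin{align*}
u&=\tr N\cdot\det(I-Z\bar Z)\\
&=\big(\|Z'(t)\|^2+2|t|^2\tr S^2\big)\big(1-|t|^2\tr S\big)+O(|t|^3)\\
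&=\|Z'(t)\|^2+(\rho_1-\rho_2)^2\,|t|^2+O(|t|^3).
\end{align*}
At a maximum we must have
\[
0\geq\partial_t\partial_{\bar t}u(0)=\|Z''(0)\|^2+(\rho_1-\rho_2)^2 .
\]
So $\rho_1=\rho_2$ and the maximum of $u$ is $2$. Hence $N$ is scalar everywhere.

Now take $x\in\wM^0$, with $P(x)$ as center. Use the coordinates $(t,z)\in U\times\C^2$ of Step 1, with
$t(x)=0$. Then $Z$ depends only on $t$, and we take $A=Z'(t)$ in the definition of $N$. In the Taylor
expansion of $N$ in $t$ and $\bar t$, the terms without $\bar t$ add up to $Z'(t)\overline{Z'(0)}$.
This matrix is therefore scalar, so $Z'(t)$ is a multiple of $Z'(0)$. Thus $Z=\tau A_0$, where
$A_0=Z'(0)$ is invertible and $\tau$ is a local coordinate on $B$.

Shrink $U$, and make a linear change of $z$ depending on $\tau$ so that $e_k=\partial/\partial z_k$. By
\eqref{e:period}, $H$ consists of all the fields $\sum_k(\mu_k\tau+\nu_k)\,\partial/\partial z_k$ with
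$\mu,\nu\in\C^2$. Lemma \ref{l:ode} shows that $\phi$ is flat near $x$, and hence on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Proposition \ref{p:rational}, we may assume that $M$ contains no rational curve. We use the cone
theorem in the following form \cite[Theorem 3.7]{KM}: if $(M,\Delta)$ is a klt pair and $K_M+\Delta$ is
not nef, then $M$ contains a rational curve. So $K_M$ is nef. By the abundance theorem of Miyaoka
and Kawamata \cite{Mi,Ka}, a nef canonical bundle on a smooth projective threefold is semiample.
Let $r$ be the Kodaira dimension of $M$.

If $r=1$ or $r=2$, then $\phi$ is flat by Proposition \ref{p:fibration}.

If $r=0$, then $K_M$ is torsion. If $r=3$, then $K_M$ is ample. Indeed, write $K_M\sim_{\mathbb Q}E_1+E_2$
with $E_1$ ample and $E_2$ effective. For small rational $\varepsilon>0$, the pair $(M,\varepsilon E_2)$ is klt, so
$K_M+\varepsilon E_2$ is nef. Adding $\varepsilon E_1$ shows that $(1+\varepsilon)K_M$ is ample.

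In both cases $M$ has a K\"ahler--Einstein metric \cite{Au,Ya}, and Theorem \ref{t:KE} applies. Either
$\phi$ is flat, or it lifts to a translation invariant projective connection on a torus. That torus is a
finite cover of $M$, so it is an abelian threefold. The statement about generic connections is the last
assertion of Theorem \ref{t:KE}. \qed

\begin{thebibliography}{IKO}

\bibitem[Am]{Am} A. M. Amores, Vector fields of a finite type $G$-structure,
\textit{J. Differential Geom.} \textbf{14} (1979), 1--6.

\bibitem[At]{At} M. F. Atiyah, Complex analytic connections in fibre bundles,
\textit{Trans. Amer. Math. Soc.} \textbf{85} (1957), 181--207.

\bibitem[Au]{Au} T. Aubin, \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes
compactes, \textit{Bull. Sci. Math.} \textbf{102} (1978), 63--95.

\bibitem[BD]{BD} I. Biswas and S. Dumitrescu, Holomorphic projective connections on compact complex
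threefolds, \textit{Math. Z.} \textbf{304} (2023), no.~2; arXiv:2005.08272.

\bibitem[BM]{BM} I. Biswas and B. McKay, Holomorphic Cartan geometries and rational curves,
\textit{Complex Manifolds} \textbf{3} (2016), 145--168.

\bibitem[Gr]{Gr} M. Gromov, Rigid transformations groups, in \textit{G\'eom\'etrie diff\'erentielle},
Travaux en Cours \textbf{33}, Hermann, 1988, 65--139.

\bibitem[Gu]{Gu} R. C. Gunning, \textit{On uniformization of complex manifolds: the role of
connections}, Princeton University Press, 1978.

\bibitem[IKO]{IKO} M. Inoue, S. Kobayashi and T. Ochiai, Holomorphic affine connections on compact
complex surfaces, \textit{J. Fac. Sci. Univ. Tokyo} \textbf{27} (1980), 247--264.

\bibitem[JR1]{JR1} P. Jahnke and I. Radloff, Threefolds with holomorphic normal projective
connections, \textit{Math. Ann.} \textbf{329} (2004), 379--400.

\bibitem[JR2]{JR2} P. Jahnke and I. Radloff, Projective uniformization, extremal Chern classes and
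quaternionic Shimura curves, \textit{Math. Ann.} \textbf{363} (2015), 753--776.

\bibitem[Ka]{Ka} Y. Kawamata, Abundance theorem for minimal threefolds,
\textit{Invent. Math.} \textbf{108} (1992), 229--246.

\bibitem[Kl]{Kl} B. Klingler, Un th\'eor\`eme de rigidit\'e non m\'etrique pour les vari\'et\'es
localement sym\'etriques hermitiennes, \textit{Comment. Math. Helv.} \textbf{76} (2001), 200--217.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \textit{Foundations of differential geometry}, Vol.~II,
Interscience, 1969.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, Holomorphic projective structures on compact complex
surfaces, \textit{Math. Ann.} \textbf{249} (1980), 75--94.

\bibitem[Ko]{Ko} J. Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

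\bibitem[Mc]{Mc} B. McKay, Holomorphic parabolic geometries on smooth projective varieties,
arXiv:2507.15691.

\bibitem[Me]{Me} K. Melnick, A Frobenius theorem for Cartan geometries, with applications,
\textit{Enseign. Math.} \textbf{57} (2011), 57--89.

\bibitem[Mi]{Mi} Y. Miyaoka, Abundance conjecture for $3$-folds: case $\nu=1$,
\textit{Compositio Math.} \textbf{68} (1988), 203--220.

\bibitem[MY]{MY} N. Mok and S.-K. Yeung, Geometric realizations of uniformization of conjugates of
Hermitian locally symmetric manifolds, in \textit{Complex analysis and geometry}, Plenum, 1993,
253--270.

\bibitem[Si]{Si} C. L. Siegel, Symplectic geometry, \textit{Amer. J. Math.} \textbf{65} (1943), 1--86.

\bibitem[VZ]{VZ} E. Viehweg and K. Zuo, A characterization of certain Shimura curves in the moduli
stack of abelian varieties, \textit{J. Differential Geom.} \textbf{66} (2004), 233--287.

\bibitem[Ya]{Ya} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex
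Monge--Amp\`ere equation, I, \textit{Comm. Pure Appl. Math.} \textbf{31} (1978), 339--411.

\bibitem[Ye]{Ye} Y.-G. Ye, On Fano manifolds with normal projective connections,
\textit{Internat. J. Math.} \textbf{5} (1994), 265--271.

\end{thebibliography}
\end{document}
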